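\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\p{\partial}
\def\io{\int_\Omega}
\def\Tm{T_{\max}}

\title{Blow-up prevention by arbitrarily weak nonlinear diffusion\\
in the urban crime model in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much diffusion of offenders is needed to keep crime hot spots bounded? We study this question for the model of Short et al.\ with density-dependent diffusivity,
\[
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u)-\chi\nabla\cdot\big(\frac uv\nabla v\big)-uv+B_1(x,t),\\
v_t=\eta\Delta v-v+uv+B_2(x,t),
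\end{cases}
\]
under Neumann conditions in a smooth bounded domain $\Omega\subset\R^n$. For $D(u)=u^{m-1}$, global solvability with arbitrary $\chi$ was known in the plane when $m>\frac32$. We prove it for every $m>1$, every $n\ge1$ and all $\chi,\eta>0$, with no restriction on the size of the data. More generally, if $D$ is smooth, positive, and eventually nondecreasing and larger than $\chi+\eta$, then all classical solutions are global. In particular, $D$ may grow as slowly as one likes. The solutions are bounded when $\inf_t\io B_2>0$. In the borderline case $D\equiv1$, $n=2$, the same conclusions hold for $\chi<(1+\sqrt2)\min\{1,\eta\}$.
\end{abstract}

\section{Introduction and Main Results}

Residential burglary clusters in space and time. Offenders drift toward attractive targets, and each burglary makes its neighborhood more attractive. From these two rules, Short et al.\ \cite{Sh} derived the system
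\begin{equation}\label{short}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)-uv+B_1(x,t),&x\in\Omega,\\
v_t=\eta\Delta v-v+uv+B_2(x,t),&x\in\Omega,
\end{cases}
\end{equation}
with $\chi=2$. Here $u$ is the density of offenders, $v$ is the attractiveness, $uv$ is the rate of crime, $\eta$ is the ratio of the two diffusivities, and $B_1,B_2$ are external sources. This is a chemotaxis system with singular sensitivity in which the signal is produced at a superlinear rate. A basic question is whether a hot spot can become singular in finite time.

Most of the literature on this question takes $\eta=1$. Classical solutions of \eqref{short} are global when $n=1$ \cite{RW1}, when $\chi<\frac2n$ \cite{Fr}, and when the data are small \cite{AKL,TW}. For radial data in a disk, global renormalized solutions exist for all $\chi>0$ \cite{Wi2}. We refer to \cite{He,Le1,LX} for the effect of additional logistic damping, and to \cite{JW} for weakened advection.

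Next, consider the model in which offenders disperse faster where they are crowded,
\begin{equation}\label{main}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u)-\chi\nabla\cdot\big(\frac uv\nabla v\big)-uv+B_1(x,t),&x\in\Omega,\\
v_t=\eta\Delta v-v+uv+B_2(x,t),&x\in\Omega,\\
\frac{\p u}{\p\nu}=\frac{\p v}{\p\nu}=0,&x\in\p\Omega,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Omega.
\end{cases}
\end{equation}
For $D(u)=u^{m-1}$, $n=2$ and $\eta=1$, Rodr\'iguez and Winkler \cite{RW2} constructed global, locally bounded weak solutions for all $\chi>0$ when $m>\frac32$. The range $1<m\le\frac32$ was treated in \cite{YY} under a smallness restriction on $\chi$. To our knowledge, it has remained open whether every $m>1$ prevents blow-up for all $\chi$, even in the plane.

The purpose of this paper is to answer this question in the affirmative in every dimension. Our starting point is an idea of Kurt and Shen \cite{KS}. For a parabolic-elliptic system with singular sensitivity, they bounded weighted integrals of the form $\io|\nabla v|^{2p}/v^{k+1}$ by the source term of the signal equation. After this step, any surplus in the absorption controls the taxis, whatever the dimension. System \eqref{main} has no logistic term. We show that nonlinear diffusion forces $u\le Cv^\theta$ with $\theta<1$, and that the removal term $-uv$ then supplies the surplus.

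In what follows, $\Omega\subset\R^n$ is a smooth bounded domain with outer normal $\nu$, the constants $\chi,\eta$ are positive, and
\begin{equation}\label{data}
\begin{gathered}
u_0,v_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0,\quad v_0>0\ \text{ in }\bar\Omega,\\
B_1,B_2\in C^1(\bar\Omega\times[0,\infty))\ \text{ are nonnegative and bounded.}
\end{gathered}
\end{equation}
Except in Theorem \ref{thm2}(3), $D\in C^2([0,\infty))$ and $D>0$. Our condition on the diffusivity is
\begin{equation}\label{HD}
D\text{ is nondecreasing on }[s_0,\infty)\quad\text{and}\quad D(s_0)>\chi+\eta\quad\text{for some }s_0>0.
\end{equation}
For bounds that are uniform in time we use, as in \cite{RW1}, the hypothesis
\begin{equation}\label{HB}
\inf_{t\ge0}\io B_2(x,t)\,dx>0.
\end{equation}
The following is a standard consequence of the theory of triangular parabolic systems (see \cite{Am}, and also \cite{RW1,RW2}).

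\begin{proposition}[Local existence]\label{local}
Fix $r>\max\{n,2\}$. There is $\Tm\in(0,\infty]$ such that \eqref{main} has a unique maximal classical solution with
\[
u,v\in C([0,\Tm);W^{1,r}(\Omega))\cap C^{2,1}(\bar\Omega\times(0,\Tm)).
\]
It satisfies $u\ge0$ and $v>0$. If $\Tm<\infty$, then
\[
\limsup_{t\nearrow\Tm}\big(\|u(t)\|_{L^\infty}+\|v(t)\|_{W^{1,\infty}}+\|1/v(t)\|_{L^\infty}\big)=\infty.
\]
\end{proposition}

We call the solution \emph{global} if $\Tm=\infty$, and \emph{bounded} if in addition $u,v\in L^\infty(\Omega\times(0,\infty))$. Our estimates are stated for numbers $T\in(0,\Tm]$ and $\delta>0$ such that
\begin{equation}\label{low}
v\ge\delta\quad\text{in }\bar\Omega\times[0,T).
\end{equation}
By Lemma \ref{basic} below, such a $\delta$ exists if $T$ is finite or \eqref{HB} holds. Under \eqref{HD} and \eqref{low}, we put
\[
s_1=\max\Big\{s_0,\,2,\,\|u_0\|_{L^\infty},\,\frac{\|B_1\|_{L^\infty}}\delta\Big\},\qquad A(s)=\int_0^sD(r)\,dr,
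\]
and we fix any $\theta$ with
\begin{equation}\label{theta}
\frac{\chi}{D(s_0)-\eta}\le\theta<1.
\end{equation}

\begin{proposition}[Pointwise bound]\label{point}
Assume \eqref{HD} and \eqref{low}. Then, in $\bar\Omega\times[0,T)$,
\begin{equation}\label{uv}
u\le s_1\Big(\frac v\delta\Big)^\theta\qquad\text{and}\qquad
A(u)\le\Big(\max_{[0,s_1]}D+\eta+\chi\ln\frac v\delta\Big)u.
\end{equation}
\end{proposition}

The next proposition is the parabolic counterpart of the estimate in \cite[Proposition 1.3]{KS} that we need.

\begin{proposition}[Weighted gradient estimate]\label{grad}
Let $q\ge2$ and $\tau>0$. There is $C=C(q,\tau,\eta,\Omega,\|B_2\|_{L^\infty})$ such that for all $t\in(\tau,\Tm)$,
\begin{equation}\label{gradest}
\int_\tau^te^s\io\Big(|D^2v|+\frac{|\nabla v|^2}v\Big)^q\,ds\le C\int_0^te^s\io\big(u^qv^q+v^q+1\big)\,ds.
\end{equation}
\end{proposition}

These two propositions lead to our first theorem.

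\begin{theorem}[$L^p$-boundedness]\label{thm1}
Assume \eqref{HD} and \eqref{low}. For every $p\ge2$ there is $C>0$ such that
\[
\|u(t)\|_{L^p}+\|v(t)\|_{L^p}\le C\qquad\text{for all }t\in[0,T).
\]
The constant depends on $T$ only through $\delta$. It depends on $D$ only through $s_0$, $\theta$ and an upper bound for $\max_{[0,s_1]}D$.
\end{theorem}

For $D(s)=s^{m-1}$ the equation degenerates at $u=0$. In this case a \emph{global weak solution} is a pair of nonnegative functions such that, for all finite $T$,
\[
u,\,v,\,1/v\in L^\infty(\Omega\times(0,T)),\qquad u^m,\,v\in L^2(0,T;W^{1,2}(\Omega)),
\]
and such that \eqref{main}, with $\frac1m\nabla u^m$ in place of $D(u)\nabla u$, holds in the usual weak form against all test functions in $C_c^\infty(\bar\Omega\times[0,\infty))$. Our main result is the following.

\begin{theorem}[Global existence and boundedness]\label{thm2}
Let $n\ge1$ and $\chi,\eta>0$, and assume \eqref{data}.
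\begin{itemize}
\item[(1)] If \eqref{HD} holds, then the classical solution of \eqref{main} is global.
\item[(2)] If \eqref{HD} and \eqref{HB} hold, then it is bounded.
\item[(3)] If $D(s)=s^{m-1}$ with any $m>1$, then \eqref{main} has a global weak solution. This solution is bounded if \eqref{HB} holds.
\end{itemize}
\end{theorem}

Linear diffusion satisfies \eqref{HD} only when $\chi+\eta<1$. In the plane, a second weighted gradient estimate allows larger values of $\chi$.

\begin{theorem}[Linear diffusion in the plane]\label{thm3}
Let $n=2$ and $D\equiv1$. Assume \eqref{data} and
\begin{equation}\label{Hchi}
0<\chi<(1+\sqrt2)\min\{1,\eta\}.
\end{equation}
Then the classical solution of \eqref{main} is global. It is bounded if \eqref{HB} holds.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Theorem \ref{thm2}(3) replaces the condition $m>\frac32$ of \cite{RW2} by $m>1$, removes the restriction on $\chi$ in \cite{YY}, and extends both results to all $n$ and $\eta$. By contrast, the critical exponent of the Keller--Segel system with constant sensitivity is $2-\frac2n$ (see \cite{TW0}). See also \cite{Le2} for nonlinear diffusion with singular sensitivity and linear production.

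\item[(2)] Condition \eqref{HD} involves neither the dimension nor the data. Every nondecreasing unbounded $D$ satisfies it for all $\chi$ and $\eta$. An example is $D(s)=\ln\ln(e^e+s)$.

\item[(3)] Theorem \ref{thm3} allows $\chi=2$ whenever $\eta>2(\sqrt2-1)$. It does not cover $\chi=2$ with smaller $\eta$. We do not claim that \eqref{HD} or \eqref{Hchi} is optimal.

\item[(4)] Several ingredients have precedents. The comparison function behind Proposition \ref{point} is related to the change of variables used for nondiffusing signals in \cite{FT}. A different comparison function for unequal diffusivities appears in \cite{Ji}. Lemma \ref{LV} is of a well-known type, going back at least to \cite{LV}. For Theorem \ref{thm3} we apply the Bochner argument and the boundary estimate of \cite{KS} to the adjoint equation instead of the signal equation. This use of duality is in the spirit of \cite{Ev,Pi}, and the functional was suggested by the evolving sets of \cite{MP}.
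\end{itemize}
\end{remark}

Section 2 collects preliminary lemmas. Section 3 contains the proof of Proposition \ref{point}. In Section 4 we prove Proposition \ref{grad} and Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections 5 and 6, respectively.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $e^{t\Delta}$ for the Neumann heat semigroup. The letter $C$ denotes constants that may change from line to line. We first recall two facts from linear theory.

\begin{lemma}\label{semi}
Let $1\le r\le p\le\infty$. For $t>0$,
\[
\|e^{t\Delta}f\|_p\le C\big(1+t^{-\frac n2(\frac1r-\frac1p)}\big)\|f\|_r,\qquad
\|\nabla e^{t\Delta}f\|_p\le C\big(1+t^{-\frac12-\frac n2(\frac1r-\frac1p)}\big)\|f\|_r.
\]
If $F\in C^1(\bar\Omega;\R^n)$ and $F\cdot\nu=0$ on $\p\Omega$, then
$\|e^{t\Delta}\nabla\cdot F\|_\infty\le C(1+t^{-\frac12-\frac n{2r}})\|F\|_r$.
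\end{lemma}

\begin{proof}
For the first two estimates see \cite[Lemma 1.3]{Wi1}. The third is dual to the second.
\end{proof}

\begin{lemma}[Maximal regularity, see \cite{DHP}]\label{maxreg}
Let $1<q<\infty$ and $\lambda>0$. There is $C$, independent of $t>0$, such that the solution of $z_t=\eta\Delta z-\lambda z+f$, $\p_\nu z=0$, $z(0)=0$ satisfies
\[
\int_0^t\|z(s)\|_{W^{2,q}}^q\,ds\le C\int_0^t\|f(s)\|_q^q\,ds.
\]
\end{lemma}

Next we record the basic bounds for \eqref{main}. They are obtained as in \cite{RW1}, and the constants do not depend on $D$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] We have $v(\cdot,t)\ge e^{-t}\min v_0$ for $t<\Tm$.
\item[(ii)] If \eqref{HB} holds, then \eqref{low} holds with $T=\Tm$ and some $\delta>0$.
\item[(iii)] If \eqref{low} holds, then $\io u+\io v\le M$ on $[0,T)$, where $M$ depends only on $\delta$, $\Omega$ and the functions in \eqref{data}.
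\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by comparison. The heat kernel is continuous and positive on $\bar\Omega\times\bar\Omega\times(0,\infty)$. Hence there is $c>0$ such that, for $1\le t<\Tm$,
\[
v(t)\ge\int_{1/2}^1e^{-s}e^{s\eta\Delta}B_2(t-s)\,ds\ge c\inf_{s\ge0}\io B_2(\cdot,s).
\]
Together with (i), this gives (ii). Part (iii) follows from
\[
\frac d{dt}\io u+\delta\io u\le\io B_1,\qquad
\frac d{dt}\io(u+v)+\io(u+v)=\io u+\io(B_1+B_2).\qedhere
\]
\end{proof}

\section{Pointwise bound}

In this section we prove Proposition \ref{point}. Put $w=\ln(v/\delta)$. Then $w\ge0$ and
\begin{equation}\label{weq}
w_t=\eta\Delta w+\eta|\nabla w|^2+u-1+\frac{B_2}v.
\end{equation}
Define
\[
H(s)=\int_{s_1}^s\frac{D(r)-\eta}r\,dr\quad\text{for }s\ge s_1,\qquad H(s)=0\quad\text{for }s<s_1.
\]
The shift by $\eta$ is chosen so that $\Delta w$ drops out of the equation for $H(u)-\chi w$.

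\begin{lemma}\label{Xi}
Under \eqref{HD} and \eqref{low}, we have $H(u)\le\chi w$ in $\bar\Omega\times[0,T)$.
\end{lemma}

\begin{proof}
Let $Z=H(u)-\chi w$. First, we compute the equation for $Z$ on the set where $t>0$ and $u>s_1$. We omit the argument $u$ of $D$ and $H$. By \eqref{main} and \eqref{weq},
\begin{align*}
Z_t&=H'\big(D\Delta u+D'|\nabla u|^2-\chi\nabla u\cdot\nabla w-\chi u\Delta w\big)-\chi\eta\Delta w-\chi\eta|\nabla w|^2+F,\\
D\Delta Z&=DH'\Delta u+DH''|\nabla u|^2-\chi D\Delta w,
\end{align*}
where
\[
F=H'\,(B_1-uv)-\chi\Big(u-1+\frac{B_2}v\Big).
\]
The definition of $s_1$ gives $uv\ge B_1$ and $u\ge2$, so $F\le-\chi$. Since $uH'+\eta=D$, the terms with $\Delta w$ cancel in $Z_t-D\Delta Z$. Moreover, since $D'\ge0$,
\[
D'H'-DH''=-\frac{\eta D'}u+\frac{D(D-\eta)}{u^2}\le\frac{D(D-\eta)}{u^2}.
\]
Therefore
\begin{equation}\label{Zineq}
Z_t-D\Delta Z\le\frac{D(D-\eta)}{u^2}|\nabla u|^2-\chi\frac{D-\eta}u\nabla u\cdot\nabla w-\chi\eta|\nabla w|^2-\chi.
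\end{equation}

Now suppose that $Z$ has a positive maximum over $\bar\Omega\times[0,t']$ for some $t'<T$, attained at $(x_0,t_0)$. Then $H(u)>0$ there, so $u(x_0,t_0)>s_1$ and hence $t_0>0$. At this point
\[
Z_t\ge0,\qquad\nabla Z=0,\qquad\Delta Z\le0.
\]
This is also true if $x_0\in\p\Omega$. Indeed, $\p_\nu Z=0$ then gives $\nabla Z=0$. Thus the Hessian of $Z$ is nonpositive in all inward directions, and by evenness and continuity in all directions.

The relation $\nabla Z=0$ reads $\nabla u=\chi u\nabla w/(D-\eta)$. Substituting it in \eqref{Zineq} and using $D-\eta>\chi$, we get
\[
0\le\Big(\frac{\chi^2D}{D-\eta}-\chi^2-\chi\eta\Big)|\nabla w|^2-\chi
=\chi\eta\Big(\frac\chi{D-\eta}-1\Big)|\nabla w|^2-\chi<0.
\]
This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{point}]
Both inequalities are clear where $u\le s_1$. Let $u>s_1$. By \eqref{HD} and \eqref{theta}, $H(u)\ge\frac\chi\theta\ln(u/s_1)$. Also
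\[
A(u)=A(s_1)+\eta(u-s_1)+\int_{s_1}^urH'(r)\,dr\le u\max_{[0,s_1]}D+\eta u+uH(u).
\]
Now \eqref{uv} follows from Lemma \ref{Xi}.
\end{proof}

\section{$L^p$-Boundedness}

If the second equation in \eqref{main} is tested with $v^k$, the only unfavorable term of leading order is $\io uv^{k+1}$. The removal term produces the same integral, with the opposite sign, in the evolution of $\io uv^k$. The price is a group of terms involving $D^2v$ and $|\nabla v|^2/v$. We estimate these in Subsection 4.1 and prove Theorem \ref{thm1} in Subsection 4.2.

\subsection{Estimates for $\io|\nabla v|^{2q}/v^q$ and proof of Proposition \ref{grad}}

\begin{lemma}\label{LV}
Let $q\ge2$, and let $\varphi\in C^2(\bar\Omega)$ be positive with $\p_\nu\varphi=0$ on $\p\Omega$. Then
\[
\io\frac{|\nabla\varphi|^{2q}}{\varphi^q}\le\Big(2+\frac{\sqrt n}{q-1}\Big)^q\io|D^2\varphi|^q.
\]
\end{lemma}

\begin{proof}
Integration by parts gives
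\begin{align*}
(q-1)\io\frac{|\nabla\varphi|^{2q}}{\varphi^q}
&=\io\varphi^{1-q}\,\nabla\cdot\big(|\nabla\varphi|^{2q-2}\nabla\varphi\big)\\
&\le(2q-2+\sqrt n)\io\Big(\frac{|\nabla\varphi|^2}\varphi\Big)^{q-1}|D^2\varphi|.
\end{align*}
The claim follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grad}]
Let $\rho$ be a smooth function of time with $0\le\rho\le1$, which vanishes near $0$ and equals $1$ on $[\tau,\infty)$. The function $z=\rho(t)e^{t/q}v$ solves
\[
z_t=\eta\Delta z-\Big(1-\frac1q\Big)z+e^{t/q}\big(\rho\,(uv+B_2)+\rho'v\big),\qquad z(0)=0.
\]
By Lemma \ref{maxreg}, $\int_\tau^te^s\io|D^2v|^q\,ds$ is bounded by the right-hand side of \eqref{gradest}. It remains to apply Lemma \ref{LV} with $\varphi=v(\cdot,s)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
All constants in this proof have only the dependence allowed in the theorem. By \eqref{uv}, it suffices to estimate $v$.

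First, \eqref{uv} gives $v_t\le\eta\Delta v+Cv^{1+\theta}+C$. By comparison with an ODE, there is $\tau\in(0,1]$, with the same dependence as the constants, such that
\begin{equation}\label{shorttime}
u+v\le C\qquad\text{for }0\le t\le\tau,\ t<T.
\end{equation}
We may therefore assume that $T>\tau$.

Next, we choose the exponents. Let $q=p$ and $\kappa=\frac{1-\theta}2$. Since $\theta<1$, we have $1+\theta<2-\kappa$. So we can fix $k$ with
\begin{equation}\label{kq}
(1+\theta)q<k+1+\theta<(2-\kappa)q.
\end{equation}
In particular $k+1>q$. Put
\[
\gamma=\max\Big\{k+\theta,\ \ q+\theta(q-1),\ \ \frac{(k-1+\kappa)q+\theta}{q-1}\Big\}.
\]
Each of these three numbers is less than $k+1$. For the first this is because $\theta<1$. For the second and third it is equivalent to the left and right inequality in \eqref{kq}, respectively. Hence
\begin{equation}\label{gamma}
\gamma<k+1.
\end{equation}
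By \eqref{uv} and \eqref{low}, we have $u\le Cv^\theta$, $A(u)+u\le Cuv^\kappa$, and
\begin{equation}\label{three}
uv^{k-1}+uv^k+u^2v^k+u^qv^q+\big(uv^{k-1+\kappa}\big)^{\frac q{q-1}}\le Cuv^\gamma.
\end{equation}

Now let $X=|D^2v|+|\nabla v|^2/v$. Using both equations in \eqref{main}, we find
\begin{align*}
\frac d{dt}\io uv^k={}&\io A(u)\Delta(v^k)+\chi k\io uv^{k-2}|\nabla v|^2-\io uv^{k+1}+\io B_1v^k\\
&+k\io uv^{k-1}\big(\eta\Delta v-v+uv+B_2\big).
\end{align*}
Since $|\Delta(v^k)|\le Cv^{k-1}X$, the terms that contain derivatives of $v$ are bounded by
\[
C\io uv^{k-1+\kappa}X\le C\io X^q+C\io uv^\gamma,
\]
by Young's inequality and \eqref{three}. Thus
\begin{equation}\label{e1}
\frac d{dt}\io uv^k\le-\io uv^{k+1}+C\io X^q+C\io uv^\gamma+C\io v^k.
\end{equation}
Testing the second equation with $v^k$ gives
\begin{equation}\label{e2}
\frac d{dt}\io v^{k+1}\le(k+1)\io uv^{k+1}-(k+1)\io v^{k+1}+C\io v^k.
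\end{equation}
Let
\[
y(t)=\io v^{k+1}+(k+2)\io uv^k.
\]
By \eqref{three}, \eqref{e1} and \eqref{e2},
\[
y'+y\le-\io uv^{k+1}-k\io v^{k+1}+C\io X^q+C\io uv^\gamma+C\io v^k.
\]

Finally, we multiply by $e^t$, integrate from $\tau$, and apply Proposition \ref{grad}. In \eqref{gradest}, the contribution of $(0,\tau)$ is bounded by \eqref{shorttime}, and $u^qv^q\le Cuv^\gamma$. For $\tau<t<T$ we obtain
\[
e^ty(t)\le C+\int_\tau^te^s\io\Big(u\,\big(Cv^\gamma-v^{k+1}\big)+C\big(v^k+v^q+1\big)-kv^{k+1}\Big)\,ds.
\]
By \eqref{gamma} and $q<k+1$, the inner integrand is at most $C(u+1)$. Lemma \ref{basic}(iii) then gives $y(t)\le C$. Since $k+1>p$, the theorem follows.
\end{proof}

\section{Global existence and boundedness}

\begin{proof}[Proof of Theorem \ref{thm2}]
We begin with an estimate that is used in all three parts. Assume \eqref{HD} and \eqref{low}. By Theorem \ref{thm1} with $p=4n$, the function $uv+B_2$ is bounded in $L^{2n}(\Omega)$ on $[0,T)$. We apply Lemma \ref{semi} to
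\begin{equation}\label{duh}
v(t)=e^{-t}e^{t\eta\Delta}v_0+\int_0^te^{-s}e^{s\eta\Delta}(uv+B_2)(t-s)\,ds.
\end{equation}
The function $(1+s^{-3/4})e^{-s}$ is integrable on $(0,\infty)$. Together with \eqref{uv}, this yields
\begin{equation}\label{sup}
\|u(t)\|_\infty+\|v(t)\|_\infty\le C,\qquad\|\nabla v(t)\|_\infty\le C(1+t^{-1/2})\qquad\text{for }0<t<T,
\end{equation}
where $C$ has the dependence described in Theorem \ref{thm1}.

\medskip
(1) If $\Tm<\infty$, then \eqref{low} holds with $T=\Tm$ by Lemma \ref{basic}(i). So \eqref{sup} contradicts Proposition \ref{local}.

\medskip
(2) By (1) and Lemma \ref{basic}(ii), we may take $T=\infty$ in \eqref{sup}.

\medskip
(3) For $0<\varepsilon<1$, let $D_\varepsilon(s)=(s+\varepsilon)^{m-1}$ and $A_\varepsilon(s)=\int_0^sD_\varepsilon$. Fix $s_0$ with $s_0^{m-1}>\chi+\eta$ and put $\theta=\chi/(s_0^{m-1}-\eta)$. Then \eqref{HD} and \eqref{theta} hold for every $D_\varepsilon$, and $D_\varepsilon\le(s_1+1)^{m-1}$ on $[0,s_1]$.

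Let $(u_\varepsilon,v_\varepsilon)$ be the global classical solution given by (1). By Lemma \ref{basic} and \eqref{sup}, the functions $u_\varepsilon$, $v_\varepsilon$ and $1/v_\varepsilon$ are bounded on $Q_T=\Omega\times(0,T)$, uniformly in $\varepsilon$, for each finite $T$. Under \eqref{HB} the bound is also independent of $T$.

We test the second equation with $v_\varepsilon$, and then the first with $A_\varepsilon(u_\varepsilon)$. By Young's inequality, $v_\varepsilon$ and $A_\varepsilon(u_\varepsilon)$ are bounded in $L^2(0,T;W^{1,2})$. The equations then show that $\p_tu_\varepsilon$ and $\p_tv_\varepsilon$ are bounded in $L^2(0,T;(W^{1,2})^*)$. By the Aubin--Lions lemma and a diagonal argument, there is a sequence $\varepsilon\to0$ along which, for all $T$,
\begin{align*}
v_\varepsilon&\to v\quad\text{in }L^2(Q_T)\text{ and weakly in }L^2(0,T;W^{1,2}),\\
u_\varepsilon&\to u\quad\text{in }L^2(0,T;(W^{1,2})^*)\text{ and weakly-$*$ in }L^\infty(Q_T).
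\end{align*}
It follows that $\int_{Q_T}A_\varepsilon(u_\varepsilon)(u_\varepsilon-u)\to0$. Since $A_\varepsilon(s)\to s^m/m$ locally uniformly,
\[
\int_{Q_T}|u_\varepsilon-u|^{m+1}\le\int_{Q_T}(u_\varepsilon^m-u^m)(u_\varepsilon-u)\to0.
\]
Hence $u_\varepsilon v_\varepsilon\to uv$ and $u_\varepsilon/v_\varepsilon\to u/v$ in $L^2(Q_T)$, and $\nabla A_\varepsilon(u_\varepsilon)\rightharpoonup\frac1m\nabla u^m$ in $L^2(Q_T)$. We can therefore pass to the limit in the weak formulation. The limit inherits the pointwise bounds.
\end{proof}

\section{Linear diffusion in the plane}

In this section $n=2$, $D\equiv1$, $w=\ln v$, and \eqref{Hchi} holds. For $0<t_1<t_2<\Tm$ and a nonnegative $\zeta\in C^\infty(\bar\Omega)$ with $\p_\nu\zeta=0$, we consider the adjoint problem
\begin{equation}\label{adj}
\phi_t+\Delta\phi+\chi\nabla w\cdot\nabla\phi=0\ \text{ in }\Omega\times(t_1,t_2),\qquad\p_\nu\phi=0,\qquad\phi(t_2)=\zeta.
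\end{equation}
Schauder theory \cite{LSU} gives $\nabla w\in C^{1+\alpha,(1+\alpha)/2}(\bar\Omega\times[t_1,t_2])$ for some $\alpha\in(0,1)$. Hence $\phi\in C^{2,1}(\bar\Omega\times[t_1,t_2])$, and $D^3\phi$ and $\nabla\phi_t$ are continuous up to $\p\Omega$ for $t<t_2$. By the maximum principle, $\phi\ge0$.

\subsection{Estimates for $\io v^\beta|\nabla\phi|^q$}

\begin{lemma}\label{form}
There are $q\in(1,2)$ and $\beta\in(0,1)$ with $q+2\beta<2$ such that the following quadratic form in $(a,b,c,\xi_1,\xi_2)$ is positive definite:
\begin{align*}
Q={}&(q-1)a^2+qb^2+c^2+\beta(1-\eta)(a\xi_1+b\xi_2)\\
&+\chi\xi_1\big(\beta\xi_1+(q-1)a+c\big)+\frac{\eta\beta(1-\beta)}q(\xi_1^2+\xi_2^2).
\end{align*}
\end{lemma}

\begin{proof}
Completing the squares in $a$, $b$ and $c$, we see that $Q$ is positive definite if
\begin{equation}\label{cond}
\frac{(\beta(1-\eta)+\chi(q-1))^2}{4(q-1)}+\frac{\chi^2}4<\beta\chi+\frac{\eta\beta(1-\beta)}q
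\quad\text{and}\quad\beta(1-\eta)^2<4\eta(1-\beta).
\end{equation}
First take $\beta=\frac1{2+\rho}$ and $q=2-2\beta$, where $\rho>\rho_0:=\frac{|1-\eta|}{\sqrt2\,\chi}$. Then $q-1=\rho\beta$, and \eqref{cond} becomes
\begin{equation}\label{cond2}
\frac{(1-\eta)^2}{2\rho}+\chi^2\rho<\eta+(1+\eta)\chi-\chi^2
\quad\text{and}\quad(1-\eta)^2<4\eta(1+\rho).
\end{equation}
Let $\eta_-=\min\{1,\eta\}$ and $\eta_+=\max\{1,\eta\}$. As $\rho\searrow\rho_0$, the left side of the first inequality tends to $\sqrt2\,\chi|1-\eta|$. By \eqref{Hchi},
\[
\eta+(1+\eta)\chi-\chi^2-\sqrt2\,\chi|1-\eta|=\big((1+\sqrt2)\eta_--\chi\big)\big(\chi+(\sqrt2-1)\eta_+\big)>0,
\]
and also $4\eta\rho_0\ge\frac4{2+\sqrt2}\,\eta_+|1-\eta|\ge(1-\eta)^2$. So \eqref{cond2} holds for $\rho$ close to $\rho_0$. Finally, we keep $q$ fixed and decrease $\beta$ slightly, which preserves \eqref{cond}.
\end{proof}

We fix these $q$ and $\beta$ from now on.

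\begin{lemma}\label{adjest}
There is $C=C(\chi,\eta,\Omega)$ such that, if $t_2-t_1\le1$, then
\[
\int_{t_1}^{t_2}\io v^\beta\Big(|D^2\phi|^q+|\nabla\phi|^q\big(1+|\nabla w|^2\big)\Big)\le C\io v^\beta(\cdot,t_2)|\nabla\zeta|^q.
\]
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1$ and $g=(\varepsilon+|\nabla\phi|^2)^{1/2}$. By \eqref{adj},
\[
-\frac1q\frac d{dt}\io v^\beta g^q=I_1+I_2+I_3,
\]
where $I_1,I_2,I_3$ are defined and estimated as follows. Since $v_t\ge\eta\Delta v-v$,
\[
I_1:=-\frac\beta q\io v^{\beta-1}v_t\,g^q
\le\io v^\beta\Big(\eta\beta g^{q-1}\nabla g\cdot\nabla w-\frac{\eta\beta(1-\beta)}qg^q|\nabla w|^2+\frac\beta qg^q\Big).
\]
Bochner's identity reads $\nabla\phi\cdot\nabla\Delta\phi=\nabla\cdot(g\nabla g)-|D^2\phi|^2$. Moreover, $\p_\nu|\nabla\phi|^2\le C|\nabla\phi|^2$ on $\p\Omega$ by \cite[Lemma 4.2]{MS}. Hence
\begin{align*}
I_2:=\io v^\beta g^{q-2}\nabla\phi\cdot\nabla\Delta\phi\le{}&-\io v^\beta g^{q-2}\big(|D^2\phi|^2-(2-q)|\nabla g|^2\big)\\
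&-\beta\io v^\beta g^{q-1}\nabla g\cdot\nabla w+C\int_{\p\Omega}v^\beta g^q.
\end{align*}
Since $\p_\nu\phi=0$,
\begin{align*}
I_3&:=\chi\io v^\beta g^{q-2}\nabla\phi\cdot\nabla(\nabla w\cdot\nabla\phi)\\
&=-\chi\io v^\beta g^{q-2}(\nabla w\cdot\nabla\phi)\Big(\beta\nabla w\cdot\nabla\phi+(q-2)\frac{\nabla g\cdot\nabla\phi}g+\Delta\phi\Big).
\end{align*}

Next, we integrate over $(s,t_2)$ and let $\varepsilon\to0$. The first integrand in the bound for $I_2$ is nonnegative because $|\nabla g|\le|D^2\phi|$, so Fatou's lemma applies to it. The other integrands are bounded uniformly in $\varepsilon$ and tend to zero where $\nabla\phi=0$.

Where $\nabla\phi\ne0$, we use an orthonormal frame whose first vector is $\nabla\phi/|\nabla\phi|$, and write
\[
\frac{D^2\phi}{|\nabla\phi|}=\begin{pmatrix}a&b\\b&c\end{pmatrix},\qquad\nabla w=(\xi_1,\xi_2).
\]
Then $\nabla g/g\to(a,b)$. Apart from the term $\frac\beta qv^\beta g^q$, the interior integrands add up in the limit to $-v^\beta|\nabla\phi|^qQ$. Put
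\[
\psi=v^\beta|\nabla\phi|^q,\qquad
G=v^\beta\big(|\nabla\phi|^{q-2}|D^2\phi|^2+|\nabla\phi|^q|\nabla w|^2\big)\mathbf 1_{\{\nabla\phi\ne0\}}.
\]
By Lemma \ref{form}, there is $c_0>0$ such that
\[
\io\psi(s)+c_0\int_s^{t_2}\io G\le\io\psi(t_2)+C\int_s^{t_2}\Big(\io\psi+\int_{\p\Omega}\psi\Big).
\]
In particular, $G$ is integrable.

Finally, $\psi(\cdot,t)\in C^1(\bar\Omega)$ because $q>1$, and $|\nabla\psi|\le C\sqrt{G\psi}$. The trace inequality $\int_{\p\Omega}\psi\le C\io(\psi+|\nabla\psi|)$ and Young's inequality allow us to absorb the boundary term. Gronwall's lemma then gives
\[
\sup_{t_1\le s\le t_2}\io\psi(s)+\int_{t_1}^{t_2}\io G\le C\io\psi(t_2).
\]
We have $v^\beta|D^2\phi|^q\le\psi+G$ almost everywhere, since $q<2$ and $D^2\phi=0$ almost everywhere on $\{\nabla\phi=0\}$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Assume \eqref{low}, and put
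\[
\tau=\min\{1,T/4\},\qquad\mu=\frac{1-\beta}q-\frac12\in\Big(0,\frac12\Big).
\]
Note that $u$ and $v$ are bounded on $\bar\Omega\times[0,2\tau]$. The constants below may depend on $\tau$ and on these bounds. The next lemma says that $u$ cannot concentrate.

\begin{lemma}\label{nonconc}
There is $C>0$ such that $\|e^{\sigma\Delta}u(t)\|_\infty\le C(1+\sigma^{\mu-1})$ for all $\sigma>0$ and $t\in[0,T)$.
\end{lemma}

\begin{proof}
We may assume that $t\ge2\tau$. Let $f\in C_c^\infty(\Omega)$ be nonnegative with $\io f=1$. Solve \eqref{adj} with $t_1=t-\tau$, $t_2=t$ and $\zeta=e^{\sigma\Delta}f$. By H\"older's inequality and Lemmas \ref{basic} and \ref{semi},
\[
E:=\Big(\io v^\beta(\cdot,t)|\nabla\zeta|^q\Big)^{1/q}\le M^{\beta/q}\|\nabla\zeta\|_{q/(1-\beta)}\le C(1+\sigma^{\mu-1}).
\]
We have
\[
-\frac d{ds}\io\phi=\chi\io\nabla w\cdot\nabla\phi,\qquad|\nabla w\cdot\nabla\phi|^q\le|\nabla\phi|^q(1+|\nabla w|^2).
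\]
Since $v\ge\delta$ and $\io\zeta=1$, Lemma \ref{adjest} gives $\io\phi(s)\le1+CE$ for $s\in[t_1,t]$. The same lemma and the planar embedding $W^{2,q}(\Omega)\subset L^\infty(\Omega)$ yield
\[
\int_{t_1}^t\|\phi(s)\|_\infty\,ds\le C\int_{t_1}^t\big(\|D^2\phi\|_q+\|\nabla\phi\|_q+\|\phi\|_1\big)\,ds\le C(1+E).
\]
By \eqref{main} and \eqref{adj}, $\frac d{ds}\io u\phi=\io(B_1-uv)\phi\le C\io\phi$. Hence
\[
\io f\,e^{\sigma\Delta}u(t)=\io u(t)\,\zeta\le M\|\phi(s)\|_\infty+C(1+E)\qquad\text{for all }s\in[t_1,t].
\]
We average over $s$ and take the supremum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
First, let $0<\sigma\le\tau\le t<T$. Then
\[
v(t)\le e^{\sigma\eta\Delta}v(t-\sigma)+\int_0^\sigma e^{s\eta\Delta}(uv+B_2)(t-s)\,ds.
\]
By Lemmas \ref{semi}, \ref{basic} and \ref{nonconc},
\[
\|v(t)\|_\infty\le C\sigma^{-1}+C\sigma^\mu\sup_{s\le t}\|v(s)\|_\infty.
\]
Choosing $\sigma$ small, we see that $v$ is bounded on $[0,T)$.

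Next, fix $r>2$ such that $\lambda:=(1-\mu)(1-\frac1r)<\frac12$. We interpolate between Lemma \ref{nonconc} and the mass bound. For $0<s\le1$, at any time in $[0,T)$, this gives
\[
\|\nabla e^{s\eta\Delta}(uv)\|_r\le Cs^{-\frac12}\|v\|_\infty\|e^{\frac s2\eta\Delta}u\|_r\le Cs^{-\frac12-\lambda}.
\]
The right-hand side is integrable at $s=0$. The variation of constants formula on $(t-\tau,t)$ therefore shows that $\|\nabla v(t)\|_r\le C$ for $\tau\le t<T$. By \eqref{low}, the same holds for $\nabla w$.

Now let $0<\sigma\le\tau$ and $2\tau\le t<T$. Then
\[
u(t)\le e^{\sigma\Delta}u(t-\sigma)-\chi\int_0^\sigma e^{s\Delta}\nabla\cdot(u\nabla w)(t-s)\,ds+\sigma\|B_1\|_{L^\infty}.
\]
By Lemma \ref{semi},
\[
\|u(t)\|_\infty\le C\sigma^{-1}+C\sigma^{\frac12-\frac1r}\sup_{s\le t}\|u(s)\|_\infty.
\]
Choosing $\sigma$ small again, we see that $u$ is bounded on $[0,T)$. Then \eqref{duh} shows that $\|\nabla v(t)\|_\infty$ is bounded on $[\tau,T)$.

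If $\Tm<\infty$, we take $T=\Tm$ by Lemma \ref{basic}(i), and these bounds contradict Proposition \ref{local}. So the solution is global. If \eqref{HB} holds, we take $T=\infty$ by Lemma \ref{basic}(ii), and the solution is bounded.
\end{proof}

\end{document}
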